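# Stable Soliton Spiraling over Exponentially Many Turns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two mutually incoherent beams of large equal power can spiral stably in a saturable bulk medium. For every small angular velocity $\Omega$ we construct a non-axisymmetric state whose intensity rotates rigidly while the two beams periodically exchange their shapes. This motion persists, with an exponentially small error, over a distance $e^{c/\Omega}$. After an arbitrary finite-energy perturbation of size $\delta\ll\Omega^2$, spiraling lasts for a distance at least of order $\min(\delta^{-1},e^{c/\Omega})$. The proof treats the full wave equations, including radiation, and rests on a truncated angular momentum that is almost conserved.

---

Spiraling of spatial solitons was observed in a photorefractive crystal in 1997 [1]. Buryak, Kivshar, Shih and Segev [2] studied it by an averaged Lagrangian, simulations and experiments. Their full averaged model has no stable stationary points, but they found dynamical spiraling accompanied by a periodic power exchange. Later work found dipole-mode vector solitons [3], analysed their linear stability [4], and demonstrated rotating "propeller" solitons [5]. Skryabin, McSloy and Firth [6] derived a stability criterion, involving the angular momentum, for families of steadily spiraling states. However, a rotating pattern couples to radiation, so that exactly localized rotating states should be exceptional [7]. For slowly rotating Q-balls, long radiative lifetimes have been estimated perturbatively [8]. To our knowledge, one question has had no rigorous answer: *do the wave equations themselves allow stable spiraling for arbitrarily many turns?*

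In this Letter we show that they do, and that the number of turns can be exponentially large in $1/\Omega$. We use no ansatz, no symmetry of the perturbation, and no assumption on the linearized spectrum. The precise theorem is given as statements (i)–(iv) at the end of the derivation. Its static ingredients follow Cazenave and Lions [9] and the theory of orthonormal ground states of Gontier, Lewin and Nazar [10], and we claim no novelty for them. Almost conserved Lyapunov functionals, obtained by cutoffs in space or in frequency, are also known [11,12]. The new elements are a cutoff of the angular momentum that commutes with diffraction, and a way to deduce rigid rotation from it without uniqueness or nondegeneracy of the soliton.

We study the model of Ref. [2],

$$
iu_z+\Delta u-\frac{u}{1+I}=0,\qquad iw_z+\Delta w-\frac{w}{1+I}=0,\qquad I=|u|^2+|w|^2, \tag{1}
$$

where $x\in\mathbb R^2$ has polar coordinates $(r,\theta)$. Put $\psi=e^{iz}(u,w)^T$, $F(I)=I-\ln(1+I)$, $f=F'$ and $N(\psi)=f(|\psi|^2)\psi$. Then

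$$
i\psi_z=-\Delta\psi-N(\psi). \tag{2}
$$

The function $F$ is strictly convex, with $0\le F\le\min(I,I^2/2)$. The map $N$ is globally Lipschitz, with $|N(\psi)|\le|\psi|^3$. By the standard theory [13], $H^1$ data give global solutions in $C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$. They conserve the energy, the $2\times2$ coherence matrix and the momentum,

$$
E=\int|\nabla\psi|^2-F(I),\qquad \Gamma=\int\psi\psi^\dagger,\qquad p=\int j,\qquad j=\operatorname{Im}\psi^\dagger\nabla\psi .
$$

Equation (2) is invariant under constant unitary mixing of the two components. Two mutually incoherent beams, each of power $P$, have $\Gamma=P\mathbb 1$. We write $\langle g,h\rangle=\int g^\dagger h$, $\|\cdot\|$ for the $L^2$ norm, and $B_\rho(y)$ for a disc, with $B_\rho=B_\rho(0)$. The symbol $\mathcal R^X_\alpha$ rotates a function by the angle $\alpha$ about the point $X$. Positive constants $c,C$ depend only on $P$.

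We start with states that do not rotate. Let $E_2$ be the infimum of $E$ under the constraint $\Gamma=P\mathbb 1$, and let $E_{\rm rad}$ be the same infimum over radial $\psi$. Let $E_1$ be the infimum for a single beam of power $P$; spreading the beam shows that $E_1\le0$. Our only hypothesis is

$$
E_2<2E_1,\qquad E_2<E_{\rm rad}. \tag{3}
$$

*Condition (3) holds for all sufficiently large $P$.* To prove this, put $H=E+\|\psi\|^2=\int|\nabla\psi|^2+\ln(1+I)$ and $Q=(2\pi P\ln P)^{1/2}$. Let $j_{mn}$ be the $n$th zero of the Bessel function $J_m$.

For an upper bound take the first two Dirichlet modes of a disc of area $\Sigma$. With $\kappa^2=j_{01}^2+j_{11}^2$, Jensen's inequality gives $H\le\pi\kappa^2P/\Sigma+\Sigma\ln(1+2P/\Sigma)$. The choice $\Sigma=\kappa(2\pi P/\ln P)^{1/2}$ yields $H\le(\kappa+o(1))Q$.

For lower bounds take a single beam or a radial pair with $H\le7Q$. Set $v=(1-P^{1/4}/|\psi|)_+\psi$, and let $\Sigma$ be the area of $\{v\ne0\}$. Then $|\nabla v|\le|\nabla\psi|$ and $\int\ln(1+I)\ge\frac12\Sigma\ln P$. By concavity of the logarithm,

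$$
\|\psi-v\|^2=\int\min(I,\sqrt P)\le\frac{\sqrt P\,H}{\ln(1+\sqrt P)}=o(P).
$$

For a single beam, the Faber–Krahn inequality gives $\|\nabla v\|^2\ge(1-o(1))\pi j_{01}^2P/\Sigma$.

For a radial pair use the variable $s=\pi r^2$, in which $\|\nabla v\|^2=4\pi\int s|v_s|^2ds$. Delete the set where $v=0$ and close the gaps. This preserves $\Gamma(v)$, does not increase $\|\nabla v\|$, and produces a radial function on a disc of area $\Sigma$ with zero boundary values. The min–max principle then gives $\|\nabla v\|^2\ge(1-o(1))\pi(j_{01}^2+j_{02}^2)P/\Sigma$.

Minimizing over $\Sigma$, and using $j_{01}\approx2.4048$, $j_{11}\approx3.8317$ and $j_{02}\approx5.5201$, we find for large $P$

$$
E_2+2P\le4.53\,Q,\qquad 2E_1+2P\ge4.80\,Q,\qquad E_{\rm rad}+2P\ge6.02\,Q .
$$

This proves (3). From now on $P$ is any fixed power satisfying (3).

*Every sequence with $\Gamma\to P\mathbb 1$ and $E\to E_2$ converges in $H^1$, up to translations and a subsequence.* We call the limits ground states. First note that $E(\sqrt\alpha\,g_1,\sqrt\beta\,g_2)$ is concave in $(\alpha,\beta)$. Write $(\alpha,\beta)=\beta(1,1)+(\alpha-\beta)(1,0)+(1-\alpha)(0,0)$. If $\Gamma(\psi)/P$ has eigenvalues $1\ge\alpha\ge\beta\ge0$, concavity and unitary invariance give

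$$
E(\psi)\ge\beta E_2+(\alpha-\beta)E_1. \tag{4}
$$

The sequence $\psi_n$ is bounded in $H^1$. It does not tend to zero in $L^4$, because $E_2<0$. By Lions' lemma [14], suitable translates therefore have a weak limit $G\ne0$. Put $\xi_n=\psi_n-G$. The pointwise bound $|F(|g+h|^2)-F(|g|^2)-F(|h|^2)|\le C|g||h|$ gives $E(\psi_n)=E(G)+E(\xi_n)+o(1)$. Also $\Gamma(\xi_n)\to P\mathbb 1-\Gamma(G)$.

Let $\alpha\ge\beta$ be the eigenvalues of $\Gamma(G)/P$. Applying (4) to both pieces gives $E_2\ge E_2+(\alpha-\beta)(2E_1-E_2)$, so $\alpha=\beta$. If $\alpha<1$, then (4) is strict for $G$, since $F(\alpha I)<\alpha F(I)$, and we get $E_2>E_2$. Hence $\alpha=1$ and $\xi_n\to0$ in $L^2$. Since $E(G)\ge E_2$, also $\nabla\xi_n\to0$.

A ground state solves $hG=-\Lambda_0(G)G$, where $h=-\Delta-f(|G|^2)$ and

$$
\Lambda_0(\psi)=\frac1P\int\Big(f(I)\psi\psi^\dagger-\sum_{l=1}^2\partial_l\psi\,\partial_l\psi^\dagger\Big).
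$$

Choose the basis in which $\Lambda_0(G)=\operatorname{diag}(\mu_1,\mu_2)$, with $\mu_1\ge\mu_2$ and $G=(g_1,g_2)^T$. Strict convexity of $F$ implies

$$
E(\psi)\le E(G)+\langle\psi,h\psi\rangle-\langle G,hG\rangle, \tag{5}
$$

with equality only if $|\psi|=|G|$. Taking $\psi=(g_1,0)^T$ gives $P\mu_2\ge E_1-E_2>0$. By (5), $G$ minimizes $\langle\psi,h\psi\rangle$ under $\Gamma=P\mathbb 1$. Thus $-\mu_1,-\mu_2$ are the two lowest eigenvalues of $h$. The lowest is simple, so $\mu_1>\mu_2$, and we may take $g_1>0$.

The second eigenvalue is also simple. Otherwise there are orthogonal real eigenfunctions $g,g'$ of power $P$. By the equality case of (5), $g$, $g'$ and $(g+g')/\sqrt2$ would have the same modulus, which is impossible. Hence $g_2$ may be taken real, and it has exactly two nodal domains by Courant's theorem. If $|G|$ were radial about some point, simplicity would make $g_1$ and $g_2$ radial, contrary to (3).

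Compactness now gives a constant $c_0>0$ with the following property. For every $\sigma>0$ there are $r_0$ and $\eta\in(0,1)$ such that, if $|\Gamma(\psi)-P\mathbb 1|\le\eta$ and $E(\psi)\le E_2+\eta$, then:

(a) $\|\psi\|^2_{H^1(|x-y|>r_0)}\le\sigma$ for some point $y$;

(b) both eigenvalues of $\Lambda_0(\psi)$, and their difference, are at least $c_0$;

(c) $\max_\alpha\|I-\mathcal R^X_\alpha I\|_{L^1}\ge c_0$ for every point $X$.

Now we set the pair into rotation. The usual functional $E-\Omega\langle\psi,L\psi\rangle$, with $L=-i\partial_\theta$, is unbounded below, because a weak distant wave can carry any angular momentum. We therefore construct the launch profile on a large disc, of radius

$$
R=a/\Omega .
$$

The small constants are chosen in the order $\sigma$, $a$, and finally $\Omega$. Let $M=\int(x-\bar x)\times j$ be the angular momentum about the intensity centroid $\bar x$, and define

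$$
k=\min\{E(\psi)-\Omega M(\psi):\ \psi\in H^1_0(B_R),\ \Gamma(\psi)=P\mathbb 1\}. \tag{6}
$$

Since $\Omega|M|\le2a\|\psi\|\|\nabla\psi\|$, minimizing sequences are bounded, and Rellich's theorem gives a minimizer $\Phi$. The quantity $M$ is invariant under translations and under boosts $\psi\mapsto e^{iv\cdot x}\psi$. Minimizing over $v$ shows that $p(\Phi)=0$. Real trial functions have $M=0$, so $k\le E_2+o(1)$ as $\Omega\to0$. For small $a$ it follows that $E(\Phi)\le E_2+\eta/4$.

To follow the propagation in the whole plane we introduce a *truncated angular momentum* $A$. Expand the Fourier transform of $\psi$ in angular harmonics $\hat\psi_m(q)$, where $q$ is the radial wavenumber. The operator $A$ multiplies $\hat\psi_m(q)$ by $m$ if $|m|\le16R\sqrt{1+q^2}$, and by zero otherwise. It is symmetric, commutes with $\Delta$, and satisfies

$$
\|Ag\|\le16R\|g\|_{H^1},\qquad \|(L-A)g\|\le Ce^{-R}\|g\|\quad\text{if } \operatorname{supp}g\subset\overline B_{4R}. \tag{7}
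$$

To check the second bound, consider a discarded pair $(m,q)$. Then $|m|>16R$, and $qr<|m|/4$ for $r\le4R$. Hence

$$
|J_m(qr)|\le\frac{(qr/2)^{|m|}}{|m|!}\le(e/8)^{|m|}\le e^{-|m|}.
$$

The Hankel formula and the Cauchy–Schwarz inequality give $|\hat g_m(q)|\le CRe^{-|m|}\|g_m\|$. Integrating over $q<|m|/(16R)$ and summing, we get $\|(L-A)g\|^2\le C\sum_{|m|>16R}m^4e^{-2|m|}\|g_m\|^2$, as required.

Fix a smooth radial cutoff $\chi$ with $0\le\chi\le1$ and $|\nabla^n\chi|\le CR^{-n}$ for $n=1,2$. It equals $1$ on $B_{3R}$ and $0$ outside $B_{4R}$. Our Lyapunov functional is

$$
K=E-\Omega S,\qquad S=\langle\psi,A\psi\rangle-X\times p,\qquad X=\frac1{2P}\int x\chi I .
$$

On bounded sets of $H^1$, the functional $\Omega S$ and its first two derivatives are $O(a)$. Thus $K$ has a Lipschitz derivative, uniformly in $\Omega$. If $\Gamma=P\mathbb 1$ and $\psi$ is supported in $B_{3R}$, then $S=M+O(e^{-R})$.

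*The functional $K$ is almost conserved.* For a solution of (2) put $\varphi=\chi\psi$, $\xi=\psi-\varphi$ and $\tau=\|\psi\|^2_{H^1(|x|>3R)}$. Since $A$ commutes with $\Delta$,

$$
\tfrac12\tfrac{d}{dz}\langle\psi,A\psi\rangle=\operatorname{Re}\Big[\langle A\psi,i(N(\psi)-N(\xi))\rangle+\langle A\varphi,iN(\xi)\rangle+\langle A\xi,iN(\xi)\rangle\Big].
$$

Both $N(\psi)-N(\xi)$ and $\varphi$ are supported in $\overline B_{4R}$. By (7), we can replace $A$ by $L$ in the first two terms with an error $O(e^{-R})$. Their sum then equals

$$
-\tfrac12\int\partial_\theta\big[F(|\psi|^2)-F(|\xi|^2)\big]=0 .
$$

The third term is at most $\|A\xi\|\,\|\xi\|_{L^6}^3\le CR\tau^2$. The continuity equation $I_z=-2\nabla\cdot j$ controls $X$. Using $p\times p=0$, we obtain

$$
X_z=p/P+O(\tau),\qquad |K_z|\le C\big(e^{-R}+\tau^2+|p|\tau\big). \tag{8}
$$

*The functional $K$ controls the radiation.* Call $\psi$ confined if $\Gamma=P\mathbb 1$, $E\le E_2+\eta$ and $\int_{|x|>R}I\le P$. Take $\sigma<P$ and the point $y$ from (a). The disc $B_{r_0}(y)$ carries more power than $P$, so it meets $B_R$, and $|y|\le2R$. Put $t(\rho)=\|\psi\|^2_{H^1(|x-y|>\rho)}$. We claim that, for some $c_1>0$ and $\nu\in(0,\frac12]$, every confined $\psi$ satisfies

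$$
K(\psi)\ge k+c_1t(r)-Ce^{-\nu r},\qquad 0\le r\le R. \tag{9}
$$

Fix $\rho\in[r_0,R-1]$, and write $t=t(\rho)\le\sigma$ and $d=t(\rho)-t(\rho+1)$. Split $\psi=\psi_{\rm in}+\psi_{\rm out}$ by a cutoff that falls linearly from $1$ to $0$ on $\rho<|x-y|<\rho+1$. Then, with constants independent of $\sigma$, $r_0$ and $a$,

$$
E(\psi)=E(\psi_{\rm in})+E(\psi_{\rm out})+O(d),\qquad P\mathbb 1=\Gamma(\psi_{\rm in})+\Gamma(\psi_{\rm out})+O(d),
$$

$$
E(\psi_{\rm out})\ge\|\nabla\psi_{\rm out}\|^2-Ct^2,\qquad S(\psi)=S(\psi_{\rm in})+O(Rt+e^{-R}).
$$

For the last estimate, apply (7) to $\langle\psi_{\rm out},A\psi_{\rm in}\rangle$ and $\langle\psi_{\rm out},A\psi_{\rm out}\rangle$. Note also that $X$ changes by $O(Rt)$ and $p$ by $O(t)$.

Restore the constraint by setting

$$
\psi'=(\Gamma(\psi_{\rm in})/P)^{-1/2}\psi_{\rm in}=(\mathbb 1+B)\psi_{\rm in},\qquad B=\frac{\Gamma(\psi_{\rm out})}{2P}+O(d+t^2).
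$$

This changes $S$ by $O(Rt)$. Since $\Lambda_0(\psi_{\rm in})=\Lambda_0(\psi)+O(t)$, property (b) gives

$$
E(\psi')-E(\psi_{\rm in})=-2P\operatorname{tr}\big(B\Lambda_0(\psi_{\rm in})\big)+O(t^2)\le-c_0\|\psi_{\rm out}\|^2+C(d+t^2).
$$

The function $\psi'$ is supported in $B_R(y)\subset B_{3R}$, and its translate is admissible in (6). Hence $K(\psi')\ge k-Ce^{-R}$. We combine these estimates and use $\|\psi_{\rm out}\|^2_{H^1}\ge t-d$. For small $\sigma$ and $a$ the errors $Ct^2$ and $Cat$ are absorbed, leaving

$$
K(\psi)-k\ge2c_1t-C_2d-Ce^{-R}, \tag{10}
$$

where we may assume $C_2>c_1$.

Now let $r\ge r_0+1$, and consider the radii $\rho=r-1,r-2,\dots$ that are at least $r_0$. If $C_2d\le c_1t$ at one of them, then (10) gives (9). Otherwise $t(\rho+1)\le(1-c_1/C_2)t(\rho)$ at all of them, so $t(r-1)\le Ce^{-\nu r}$. Then (10) at $\rho=r-1$, with $d\le t$, again gives (9). The case $r<r_0+1$ follows by enlarging $C$.

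*A state with small $K-k$ nearly solves the equation of steady rotation.* Let $e^{-\nu R}\le\varepsilon\le\Omega^2$, and suppose that

$$
|\Gamma-P\mathbb 1|\le\varepsilon,\quad|p|\le\varepsilon,\quad E\le E_2+\tfrac\eta2,\quad\int_{|x|>R}I\le\tfrac P2,\quad K\le k+C_1\varepsilon. \tag{11}
$$

Here $C_1$ is a fixed number, on which the constants below may depend. The normalized state $n(\psi)=(\Gamma(\psi)/P)^{-1/2}\psi$ is confined and lies within $O(\varepsilon)$ of $\psi$ in $H^1$. Applying (9) to it, we find

$$
t(r)\le C(e^{-\nu r}+\varepsilon)\ \ (r\ge0),\qquad \tau\le C\varepsilon,\qquad |X-y|\le C. \tag{12}
$$

The last bound holds because $|X-y|\le C\int_0^Rt(r)\,dr+CRt(R)+CR\varepsilon$.

Write $\tilde\psi=n(\psi)$. If $\|\zeta\|_{H^1}\le\sqrt\varepsilon$, then $n(\tilde\psi+\zeta)$ is confined. By (9),

$$
K(n(\tilde\psi+\zeta))\ge k-C\varepsilon\ge K(\tilde\psi)-C\varepsilon .
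$$

Since $K\circ n$ has a Lipschitz derivative, this forces its derivative at $\tilde\psi$ to be $O(\sqrt\varepsilon)$.

The derivative of $n$ at $\tilde\psi$ is $\zeta\mapsto\zeta-B\tilde\psi$, with $B=(2P)^{-1}\int(\zeta\tilde\psi^\dagger+\tilde\psi\zeta^\dagger)$. Define a Hermitian matrix $\Lambda$ by requiring $dK(\tilde\psi)[B\tilde\psi]=-2P\operatorname{tr}(B\Lambda)$ for all Hermitian $B$. It depends continuously on $\psi$, and $\Lambda=\Lambda_0(\tilde\psi)+O(a)$. For small $a$ its eigenvalues therefore differ by at least $c_0/2$. We have shown that

$$
dK(\tilde\psi)[\zeta]+2\operatorname{Re}\langle\zeta,\Lambda\tilde\psi\rangle=O(\sqrt\varepsilon)\|\zeta\|_{H^1}. \tag{13}
$$

In writing out $dK$, the term $\Omega\,dX\times p$ is $O(\varepsilon)$. By (12) we can replace $\tilde\psi$ by $\varphi=\chi\psi$, and by (7) we can then replace $A$ by $L$. With $L_X=-i(x-X)\times\nabla$, the result is

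$$
-\Delta\varphi-N(\varphi)-\Omega L_X\varphi+\Lambda\varphi=O(\sqrt\varepsilon)\quad\text{in }H^{-1}. \tag{14}
$$

The profile $\Phi$ satisfies (11) with $\varepsilon=e^{-\nu R}$ and $C_1=1$. We translate it so that its centroid is at the origin. By (12), it is then supported in $B_{2R}$, obeys $\|\Phi\|^2_{H^1(|x|>r)}\le Ce^{-\nu r/2}$, and still satisfies (11).

Now take *any* solution of (2) for which

$$
\varepsilon:=\delta^2+|\Gamma(\psi(0))-P\mathbb 1|+|p(\psi(0))|+e^{-b/\Omega}\le\Omega^2, \tag{15}
$$

where $\delta=\|\psi(0)-\Phi\|_{H^1}$ and $b=\nu a$. Put $\zeta=\psi(0)-\Phi$. We expand $K$ about $\Phi$, using (13) and the identity

$$
2\operatorname{Re}\langle\zeta,\Lambda\Phi\rangle=\operatorname{tr}\Lambda\big[\Gamma(\psi(0))-P\mathbb 1-\Gamma(\zeta)\big].
$$

This gives $K(\psi(0))\le k+C_0\varepsilon$. The decay of $\Phi$ gives $|X(0)|\le C(\delta+R\delta^2)\le C\delta$.

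Take $C_1=C_0+1$. The first three conditions in (11) hold for all $z$ by conservation. As long as the last two hold, (8) and (12) give $|K_z|\le C\varepsilon^2$ and $|X_z|\le C\varepsilon$. For $|z|\le c/\varepsilon$, with $c$ small, it follows that $K\le k+(C_0+\frac12)\varepsilon$ and $|X|\le C$. Then $|y|\le C$, and (12) makes the power outside $B_R$ less than $P/4$. Both conditions are thus strictly improved. By continuity, *(11)–(14) hold throughout $|z|\le c/\varepsilon$.*

It remains to integrate the motion. Multiplying (2) by $\chi$ produces errors that are supported in $|x|>3R$ and are $O(\sqrt\varepsilon)$ in $H^{-1}$. Combining this with (14),

$$
\varphi_z=-i\Omega L_X\varphi+i\Lambda\varphi+O(\sqrt\varepsilon)\quad\text{in }H^{-1}. \tag{16}
$$

Fix $z$, and let $|s|\le\varepsilon^{-1/2}$ with $|z+s|\le c/\varepsilon$. On this interval $X$ changes by $O(\sqrt\varepsilon)$, so we may freeze $X=X(z)$ in (14) and (16). Define the unitary matrix $U(s)$ by $U_s=i\Lambda(z+s)U$ and $U(0)=\mathbb 1$. Put

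$$
\Psi=U(s)\,\mathcal R^X_{\Omega s}\varphi(z),\qquad D=\varphi(z+s)-\Psi .
$$

The rotations $\mathcal R^X_\alpha=e^{-i\alpha L_X}$ are isometries of $H^{-1}$, so (16) gives $\|D\|_{H^{-1}}\le C|s|\sqrt\varepsilon$.

To strengthen the norm, note that $\Psi$ satisfies (14) with the matrix $\Lambda'=U\Lambda(z)U^\dagger$. Multiply the equation for $\varphi=\varphi(z+s)$ on the right by $\Psi^\dagger$. Multiply the adjoint equation for $\Psi$ on the left by $\varphi$. Integrate and subtract. The symmetric operator $-\Delta-\Omega L_X$ cancels, and the nonlinear terms differ by $O(\|D\|)$. Since $\int\varphi\Psi^\dagger=P\mathbb 1+O(\varepsilon+\|D\|)$, we get

$$
|\Lambda(z+s)-\Lambda'|\le C(\|D\|+\sqrt\varepsilon). \tag{17}
$$

The function $D$ is supported in $B_{5R}$, so $\|\Omega L_XD\|_{H^{-1}}\le C\|D\|$. Subtracting the two versions of (14) now gives $\|D\|_{H^1}\le C(\|D\|+\sqrt\varepsilon)$. Together with $\|D\|^2\le\|D\|_{H^1}\|D\|_{H^{-1}}$, this yields

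$$
\|D\|_{H^1}\le C(1+|s|)\sqrt\varepsilon. \tag{18}
$$

Then (17) gives $U_s=iU\Lambda(z)+O((1+|s|)\sqrt\varepsilon)$. Integrating,

$$
|U(s)-e^{is\Lambda(z)}|\le C(1+s^2)\sqrt\varepsilon. \tag{19}
$$

Finally, $\|\psi-\varphi\|_{H^1}\le C\sqrt\varepsilon$, so these bounds transfer to $\psi$. For $|s|>\varepsilon^{-1/2}$ they hold trivially, since all norms are bounded.

We can now collect what has been proved.

**Theorem.** *Let $P$ satisfy (3), as all sufficiently large $P$ do. There are positive constants $a,b,c,c_0,\nu,C,\Omega_0$, depending only on $P$, with the following property. Let $0<\Omega<\Omega_0$, and let $\Phi$ be any minimizer of (6), centered at the origin. Let $\psi$ be any $H^1$ solution of (2) satisfying (15). Then the following hold for $|z|,|z+s|\le c/\varepsilon$.*

*(i) The beams stay bound: $\|\psi(z)\|^2_{H^1(|x|>r)}\le C(e^{-\nu r}+\varepsilon)$ for all $r\ge0$. Their center obeys $|X(z)|\le C(\delta+\varepsilon|z|)$.*

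*(ii) The total intensity stays non-axisymmetric and rotates with angular velocity $\Omega$:*

$$
\max_\alpha\|I(z)-\mathcal R^{X(z)}_\alpha I(z)\|_{L^1}\ge c_0,\qquad
\|I(z+s)-\mathcal R^{X(z)}_{\Omega s}I(z)\|_{L^1}\le C(1+|s|)\sqrt\varepsilon .
$$

*(iii) The components beat against each other. There is a bounded Hermitian matrix $\Lambda(z)$, whose eigenvalues differ by at least $c_0/2$, such that*

$$
\big\|\psi(z+s)-e^{is\Lambda(z)}\mathcal R^{X(z)}_{\Omega s}\psi(z)\big\|_{H^1}\le C(1+s^2)\sqrt\varepsilon .
$$

*(iv) Let $\psi(0)=\Phi=(\Phi_1,\Phi_2)^T$. After a constant unitary mixing of $\Phi$, there are a real $\mu$ and a beat frequency $\gamma\ge c_0/2$ such that*

$$
\begin{aligned}
u&=e^{i(\mu-1)z}\big[\cos\tfrac{\gamma z}2\,\Phi_1+i\sin\tfrac{\gamma z}2\,\Phi_2\big](r,\theta-\Omega z),\\
w&=e^{i(\mu-1)z}\big[i\sin\tfrac{\gamma z}2\,\Phi_1+\cos\tfrac{\gamma z}2\,\Phi_2\big](r,\theta-\Omega z),
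\end{aligned}
$$

*up to an $H^1$ error $Ce^{-b/(4\Omega)}$, for all $|z|\le e^{b/(8\Omega)}$.*

Statement (iv) is (iii) at $z=0$, with $\varepsilon=e^{-b/\Omega}$, in a basis where $\Lambda=\mu\mathbb 1+\frac\gamma2\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

By (ii), the error accumulated in each full turn is $O(\sqrt\varepsilon/\Omega)$. For $\varepsilon\ll\Omega^2$ this is much smaller than the anisotropy $c_0$, and the pattern makes at least of order $\Omega/\varepsilon$ turns. Every small perturbation has $\varepsilon\le C(\delta+e^{-b/\Omega})$, which gives the distance stated in the abstract. Perturbations that preserve $\Gamma$ and $p$ have $\varepsilon=\delta^2+e^{-b/\Omega}$, and are tolerated up to $\delta\ll\Omega$.

The two profiles in (iv) lie side by side. Indeed, the decay of $\Phi$ gives $M(\Phi)=O(1)$ and $\Lambda=\Lambda_0(\Phi)+O(\Omega)$. Hence $E(\Phi)\to E_2$ as $\Omega\to0$. With suitable phases of the eigenvectors of $\Lambda$, we then have $\Phi_{1,2}\to(g_1\pm g_2)/\sqrt2$ in $H^1$ along subsequences. The limiting intensities differ by $2g_1g_2$, so each beam dominates one of the two nodal domains of $g_2$.

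By (iv), the beams swap these profiles completely after every distance $\pi/\gamma$. This is a periodic power exchange of the kind reported in Ref. [2], and it occurs although $\int u\bar w$ remains exactly zero. If $\Phi$ is instead launched in the eigenbasis of $\Lambda$, there is no exchange, and one obtains a rotating fundamental–dipole pair of the propeller type [5]. The two solutions differ by a constant unitary matrix, so their total intensities are identical. For these states the exchange is therefore a motion along a symmetry of (1), and their stability comes from the inequality (9).

The theorem has definite limits. It concerns slow rotation, and its constants, including the threshold for $P$, are not explicit. We have not verified (3) for the parameters simulated in Ref. [2], and we do not prove that the total intensity has exactly two maxima. Nor do we prove an upper bound on the lifetime. Heuristically, harmonics with $m>\mu_2/\Omega$ can propagate to infinity, which suggests that a lifetime exponential in $1/\Omega$ is the true one.

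In conclusion, we have proved that the saturable model (1) supports stable spiraling of two incoherent beams, with complete periodic power exchange, for exponentially many turns. Radiation cannot stop the rotation quickly, because the angular momentum can be truncated to a form that the energy controls and that diffraction conserves exactly.

---

[1] M. Shih, M. Segev, and G. Salamo, Phys. Rev. Lett. **78**, 2551 (1997).

[2] A. V. Buryak, Yu. S. Kivshar, M. Shih, and M. Segev, Phys. Rev. Lett. **82**, 81 (1999).

[3] J. J. García-Ripoll, V. M. Pérez-García, E. A. Ostrovskaya, and Yu. S. Kivshar, Phys. Rev. Lett. **85**, 82 (2000).

[4] J. Yang and D. E. Pelinovsky, Phys. Rev. E **67**, 016608 (2003).

[5] T. Carmon, R. Uzdin, C. Pigier, Z. H. Musslimani, M. Segev, and A. Nepomnyashchy, Phys. Rev. Lett. **87**, 143901 (2001).

[6] D. V. Skryabin, J. M. McSloy, and W. J. Firth, Phys. Rev. E **66**, 055602 (2002).

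[7] E. Radu and M. S. Volkov, Phys. Rep. **468**, 101 (2008).

[8] Y. Almumin, J. Heeck, A. Rajaraman, and C. B. Verhaaren, arXiv:2302.11589.

[9] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[10] D. Gontier, M. Lewin, and F. Q. Nazar, Arch. Ration. Mech. Anal. **240**, 1203 (2021).

[11] Y. Martel, F. Merle, and T.-P. Tsai, Duke Math. J. **133**, 405 (2006).

[12] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, arXiv:math/0212113.

[13] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

[14] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 223 (1984).
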